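\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Vg}{\mathcal V}
\newcommand{\Ng}{\mathcal N}
\newcommand{\Lg}{\mathcal L}
\newcommand{\Og}{\mathcal O}

\title{\bf A short construction of the critical blow-up solution\\
for the Complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Nouaili and Zaag on single point
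blow-up for the Complex Ginzburg-Landau equation in the critical case $\beta=0$,
$\delta^2=p$. In this case $|u|^{1-p}$ solves a linear heat equation, up to terms containing
the gradient of a corrected phase. One heat kernel estimate and three scalar differential
equations then describe the solution in the whole space, up to the blow-up time. The initial
data are explicit, and neither spectral analysis nor a topological argument is needed. The
proof covers all dimensions and improves the rate of convergence to the profile.
\end{abstract}

\section{Introduction}

This paper is about the Complex Ginzburg-Landau equation
\begin{equation}\label{GL}
u_t=(1+i\beta)\Delta u+(1+i\delta)|u|^{p-1}u+\nu u,\qquad
u(\cdot,0)=u_0\in L^\infty(\R^N,\C),
\end{equation}
with $p>1$ and $\beta,\delta,\nu\in\R$. Its role as an amplitude equation in physics is
surveyed in \cite{AK02}. A solution \emph{blows up} at time $T<\infty$ if it exists on $[0,T)$
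and $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T$. A point $x_0$ is a \emph{blow-up point} if $u$
is unbounded in every neighborhood of $(x_0,T)$.

\begin{definition}
The pair $(\beta,\delta)$ is \emph{subcritical}, \emph{critical} or \emph{supercritical}
according as $p-\delta^2-\beta\delta(p+1)$ is positive, zero or negative.
\end{definition}

In the subcritical range, blow-up at the length scale $\sqrt{(T-t)|\log(T-t)|}$ was predicted
by Hocking and Stewartson \cite{HS72}. It was established by Zaag \cite{Zaa98} for $\beta=0$
and by Masmoudi and Zaag \cite{MZ08} in general, using the method of Bricmont and Kupiainen
\cite{BK94} and Merle and Zaag \cite{MZ97}. Another approach, by dynamic rescaling and
singularly weighted $H^k$ estimates, was introduced by Hou, Nguyen and Wang \cite{HNW24} for
the heat equation. Chen, Hou, Nguyen and Wang \cite{CHNW24} extended it to the subcritical
range of \eqref{GL} in all dimensions.

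In the critical case, the formal analysis of Popp et al.\ \cite{PSKK98} gives the scale
$\sqrt{T-t}\,|\log(T-t)|^{1/4}$. Nouaili and Zaag \cite{NZ18} constructed such a solution for
$\beta=0$, and Duong, Nouaili and Zaag \cite{DNZ23} treated critical pairs with $\beta\ne0$.
These two proofs, the only ones we know of in the critical case, follow \cite{MZ08}. The
equation is linearized around an approximate profile, the perturbation is split into many
Hermite modes and two remainders, the phase is modulated, and the unstable modes are handled
by index theory. Criticality makes it necessary to expand the potential, the nonlinear term
and the error of the profile to high order.

Our purpose is to prove the main theorem of \cite{NZ18} without these steps.

\begin{theorem}[Blow-up profiles in the critical case]\label{thm1}
Let $N\ge1$, $p>1$, $\nu\in\R$, $\beta=0$ and $\delta^2=p$. Set
\begin{equation}\label{const}
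b=\frac{(p-1)^2}{8\sqrt{p(p+1)}},\qquad \mu=\frac{N\delta}{8p},\qquad
\varphi_0(z)=\bigl(p-1+b|z|^2\bigr)^{-\frac{1+i\delta}{p-1}} .
\end{equation}
There is a solution $u$ of \eqref{GL} that blows up at a time $T\in(0,1)$, has the origin as
its only blow-up point, and has the following properties.

\smallskip\noindent
(i) There is a constant $C_0$ such that, for all $t\in[0,T)$,
\begin{equation}\label{profile}
\left\|(T-t)^{\frac{1+i\delta}{p-1}}|\log(T-t)|^{-i\mu}u(\cdot,t)
-\varphi_0\Bigl(\frac{\cdot}{\sqrt{T-t}\,|\log(T-t)|^{1/4}}\Bigr)\right\|_{L^\infty}
\le\frac{C_0}{1+|\log(T-t)|^{1/2}} .
\end{equation}
(ii) As $t\to T$, $u(\cdot,t)$ converges locally uniformly on $\R^N\setminus\{0\}$ to a
function $u^*\in C^2(\R^N\setminus\{0\})$, and
\begin{equation}\label{final}
u^*(x)\sim\bigl|2\log|x|\bigr|^{i\mu}
\left[\frac{b|x|^2}{\sqrt{2|\log|x||}}\right]^{-\frac{1+i\delta}{p-1}}
\quad\text{as }x\to0 .
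\end{equation}
\end{theorem}

\begin{rem}\label{remN}
For $N=1$ this is Theorem~1 of \cite{NZ18}, with the exponent $1/4$ on the right of
\eqref{profile} improved to $1/2$. That theorem is stated on $\R^N$ with $\mu=\delta/(8p)$,
but its proof is written in one dimension. The factor $N$ in \eqref{const} cannot be omitted:
Appendix~\ref{app} shows that no solution satisfies \eqref{profile} with another value of
$\mu$, even with the exponent $1/4$. The appendix is not used in the proof of
Theorem~\ref{thm1}.
\end{rem}

\begin{rem}
Up to a constant factor of modulus one, our initial datum is the profile itself,
\[
u_0(x)=e^{\frac{1+i\delta}{p-1}s_0}\,\varphi_0\bigl(e^{s_0/2}s_0^{-1/4}x\bigr),
\]
and every sufficiently large $s_0$ works. The stability under $L^\infty$ perturbations, which
is a separate statement (Theorem~2) in \cite{NZ18}, is not considered here.
\end{rem}

The proof takes place in the original variables $(x,t)$ and has three ingredients.
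\begin{itemize}
\item We use as unknowns $v=|u|^{1-p}/(p-1)$ and the corrected phase
$\phi=\arg u-\delta\log|u|$. The condition $\delta^2=p$ is exactly what removes the term
$|\nabla v|^2/v$ from the equation for $v$. If $\phi$ were constant in space, that equation
would be linear, and it would have quadratic polynomials as exact solutions.
\item We do not subtract an approximate solution. We bound $\nabla\phi$, $\nabla^3v$ and their
derivatives by Duhamel's formula for the free heat equation, with weights that are functions
of $v$ itself. Only orders of magnitude matter in this step.
\item The constants $b$ and $\mu$ come from three differential equations at $x=0$. The
information is carried to an arbitrary point $(x,t)$ by comparing it with the point $(0,t_x)$
where $v$ takes the same value. This closes the estimates, and gives (i) and (ii) together.
\end{itemize}

Several of these ideas have precedents. The substitution $|u|^{1-p}$, which straightens the
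associated ODE, is classical. Amplitude and phase variables are used formally in
\cite{PSKK98,DNZ23} and rigorously in \cite{CHNW24}. The idea of reading the logarithmic law
from the Taylor coefficients at the maximum point, in place of spectral projections, is taken
from \cite{HNW24,CHNW24}, which are the closest works in method. The observation that the
solution at a point $x\neq0$ follows the ODE after a time depending on $x$ underlies the
derivation of the final profile in \cite{Zaa98,NZ18}. For radial decreasing solutions of the
real heat equation, Souplet \cite{Sou19} gave a simplified approach to the profiles, with
space-time estimates in global form. No result from these papers is used below.

Section~\ref{formal} contains the change of unknowns and a formal derivation of $b$ and $\mu$.
Section~\ref{formpb} sets up the Cauchy problem. The solution is constructed in
Section~\ref{existence}, and Theorem~\ref{thm1} is deduced in Section~\ref{conclusion}.

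\section{Formal approach}\label{formal}

From now on $\beta=0$ and $\delta^2=p$. We write
\[
\bar\nu=(p-1)\nu,\qquad \gamma=\frac{\delta(p+1)}{(p-1)^2},
\]
and we record two identities that follow from \eqref{const}:
\begin{equation}\label{ident}
64\,\delta\gamma=\frac{(p-1)^2}{b^2},\qquad \frac{8N\gamma\, b^2}{(p-1)^2}=\mu .
\end{equation}

\subsection{A change of unknowns}

The following computation is exact.

\begin{lemma}\label{change}
Let $v>0$ and $\phi$ be real valued. The function
\begin{equation}\label{defu}
u=\bigl((p-1)v\bigr)^{-\frac{1+i\delta}{p-1}}e^{i\phi}
\end{equation}
solves \eqref{GL} if and only if
\begin{equation}\label{sys}
v_t=\Delta v-1-\bar\nu v+F,\qquad \phi_t=\Delta\phi-\delta\nu+G,
\end{equation}
where
\begin{equation}\label{FG}
\begin{aligned}
F&=-2\delta\,\nabla v\cdot\nabla\phi+(p-1)v|\nabla\phi|^2,\\
G&=\gamma\frac{|\nabla v|^2}{v^2}-\frac{2(p+1)}{p-1}\,\frac{\nabla v\cdot\nabla\phi}{v}
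+\delta|\nabla\phi|^2 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $u=e^L$ with $L=-\frac{1+i\delta}{p-1}\log((p-1)v)+i\phi$. Then \eqref{GL} reads
\[
L_t-\Delta L=\nabla L\cdot\nabla L+\frac{1+i\delta}{(p-1)v}+\nu .
\]
Regard \eqref{sys} as the definition of $F$ and $G$, and put $g=\nabla v/v$. Since
$(\pa_t-\Delta)\log v=(v_t-\Delta v)/v+|g|^2$, the equation for $L$ becomes
\[
-\frac{1+i\delta}{p-1}\,\frac Fv+iG
=\frac{p-\delta^2+i\delta(p+1)}{(p-1)^2}|g|^2
-\frac{2i(1+i\delta)}{p-1}\,g\cdot\nabla\phi-|\nabla\phi|^2 .
\]
As $\delta^2=p$, the real part is the formula for $F$. The imaginary part minus $\delta$ times
the real part is the formula for $G$.
\end{proof}

\subsection{Expansion at the origin}

This subsection is only a guide; its conclusions are proved in Subsection~\ref{origin}.
Blow-up of $u$ means vanishing of $v$. Insert $v\approx m(t)+a(t)|x|^2$ and
$\phi\approx\psi(t)+B(t)|x|^2$ in \eqref{sys}, with $a$ small. The leading terms are
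\[
m'\approx-1,\qquad a'\approx-8\delta aB,\qquad B'\approx 4\gamma a^2/m^2,\qquad
\psi'\approx 2NB .
\]
If $a$ varies slowly, then $B\approx4\gamma a^2/m$. In terms of $s=-\log m$ we get
$da/ds\approx-32\delta\gamma a^3$ and $d\psi/ds\approx8N\gamma a^2$. By \eqref{ident}, this
suggests
\[
m\approx T-t,\qquad a\approx\frac{b}{(p-1)\sqrt s},\qquad \psi\approx\mu\log s ,
\]
which is the behavior described in \eqref{profile}.

\section{Formulation of the problem}\label{formpb}

\subsection{Scales and initial data}

Let $s_0\ge8$ be a large parameter and let $m_0=e^{-s_0}$. For $r>0$ define
\[
\sigma(r)=\max(s_0,-\log r),\qquad \ep(r)=\frac{b}{(p-1)\sqrt{\sigma(r)}},\qquad
\ep_0=\ep(m_0)=\max\ep .
\]
In Sections \ref{formpb} and \ref{existence}, the constants $C$ and those implied by
$O(\cdot)$ depend only on $p$, $N$ and $\nu$. In particular, they do not depend on $s_0$. For
$r\le R$ we have
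$\sigma(R)\le\sigma(r)\le\sigma(R)+\log(R/r)\le\sigma(R)(R/r)^{1/8}$, and therefore
\begin{equation}\label{slow}
\ep(r)\le\ep(R)\le(R/r)^{1/16}\,\ep(r)\qquad(r\le R).
\end{equation}
The terms containing $\nu$ will be absorbed by means of
\begin{equation}\label{tiny}
\min(r,m_0)=e^{-\sigma(r)}\le C\ep(r)^3 .
\end{equation}
We solve \eqref{sys} with the initial data
\begin{equation}\label{data}
v_0(x)=m_0+\ep_0|x|^2,\qquad \phi_0(x)=0 .
\end{equation}

\subsection{The local Cauchy problem}

Let $\jx=(1+|x|^2)^{1/2}$. We denote by $X^n_k$ the Banach space of real radial functions
$f\in C^k(\R^N)$ such that $\jx^{j-n}\nabla^jf$ is bounded and uniformly continuous for
$0\le j\le k$, normed by the sum of the suprema. Let $\Omega$ be the open set of pairs
$(v,\phi)\in X^2_6\times X^0_6$ with $\inf v/\jx^2>0$. On $\Omega$ put
\[
M(v,\phi)=\|v\|_{X^2_6}+\|\phi\|_{X^0_6}+\sup \jx^2/v .
\]
The integral form of \eqref{sys}, \eqref{data} is
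\begin{equation}\label{duhamel}
\begin{aligned}
v(t)&=e^{-\bar\nu t}(v_0+2N\ep_0t)+\int_0^te^{-\bar\nu h}e^{h\Delta}\bigl(F(t-h)-1\bigr)\,dh,\\
\phi(t)&=-\delta\nu t+\int_0^te^{h\Delta}G(t-h)\,dh .
\end{aligned}
\end{equation}

\begin{lemma}\label{local}
Problem \eqref{duhamel} has a unique maximal solution $(v,\phi)\in C([0,T),\Omega)$. If
$T<\infty$, then $M(v(t),\phi(t))$ is unbounded on $[0,T)$.
\end{lemma}

\begin{proof}
Since $\jx^n\le C_n\langle x-y\rangle^n\langle y\rangle^{|n|}$, the heat semigroup is strongly
continuous on each $X^n_k$. Putting one derivative on the kernel gives
$\|e^{h\Delta}f\|_{X^n_6}\le C_nh^{-1/2}\|f\|_{X^{n-1}_5}$ for $0<h\le1$. Also
$e^{h\Delta}\jx^2\ge\jx^2$, so the free flow preserves the lower bound on $v$. By Leibniz'
rule, $(v,\phi)\mapsto(F-1,G)$ maps $\Omega$ into
$X^0_5\times X^{-2}_5\subset X^1_5\times X^{-1}_5$, and this map is bounded and Lipschitz on
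the sets where $M$ is bounded. The contraction principle therefore gives, from any datum in
$\Omega$, a unique solution on an interval whose length depends only on a bound for $M$. Both
assertions follow.
\end{proof}

This solution is classical, and by \eqref{sys} the functions $\nabla^kv_t$ and
$\nabla^k\phi_t$ are continuous for $k\le4$. Throughout, we write
\[
m(t)=v(0,t),\qquad \ep=\ep(v(x,t)),\qquad \lambda=\sqrt{v/\ep}.
\]
Thus $\ep$ without an argument is a function of $(x,t)$. It is the local small parameter, and
$\lambda$ is the local length scale.

\section{Existence}\label{existence}

We first introduce a set that traps the solution and state the a priori estimates which keep
the solution inside it. These estimates are proved in the second subsection.

\subsection{Proof of the existence assuming technical results}

\begin{definition}[The trap]
Let $\Vg$ be the set of $(v,\phi)\in\Omega$ such that, everywhere on $\R^N$,
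\begin{equation}\label{trap}
|\nabla^2v-2\ep I|\le\ep,\qquad
|\nabla^kv|\le v\lambda^{-k}\quad(3\le k\le6),\qquad
|\nabla^k\phi|\le\lambda^{-k}\quad(1\le k\le6).
\end{equation}
Here $|\cdot|$ is the Euclidean norm of a tensor. For $(v,\phi)\in\Omega$, let $\Ng(v,\phi)$
be the supremum, over $x$ and over these inequalities, of the left side divided by the right
side. Thus $\Vg=\{\Ng\le1\}$.
\end{definition}

The function $\Ng$ is finite and continuous on $\Omega$. Indeed, near a given point of
$\Omega$ the quantities $v/\jx^2$, $\lambda/\jx$ and $\ep$ are bounded above and below, and by
\eqref{slow} they depend continuously on $v$ in the uniform norm. Note also that in $\Vg$ the
function $v$ is radial and convex, hence nondecreasing in $|x|$. In particular $v\ge m$.

\begin{prop}[Existence of a trapped solution]\label{main}
If $s_0$ is large, then $T\le2m_0$, the solution stays in $\Vg$ on $[0,T)$, and $m(t)\to0$ as
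$t\to T$. Moreover there is $\theta_*\in\R$ such that, on $\R^N\times[0,T)$,
\begin{equation}\label{global}
v=\bigl(T-t+\ep(v)|x|^2\bigr)\bigl(1+O(\ep(v))\bigr),\qquad
\phi=\theta_*+\mu\log\sigma(v)+O(\ep(v)).
\end{equation}
\end{prop}

\begin{prop}[A priori estimates]\label{apriori}
Let $s_0$ be large, let $0<t_1<T$, and assume that the solution lies in $\Vg$ on $[0,t_1]$. Put
$\theta(t)=\phi(0,t)-\mu\log\sigma(m(t))$. Then, on $\R^N\times[0,t_1]$:
\begin{itemize}
\item[(i)] $m'=-1+O(\ep(m))\le-\frac12$, \ $v_t=-1-\bar\nu v+O(\ep)$ \ and \
$|\phi_t|\le C(1+\ep/v)$;
\item[(ii)] $\Ng(v,\phi)\le C\ep_0^{1/2}$;
\item[(iii)] $v=m+\ep|x|^2+O(\ep v)$ \ and \ $\phi=\theta(t_1)+\mu\log\sigma(v)+O(\ep)$.
\end{itemize}
The constants and the threshold for $s_0$ do not depend on $t_1$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{main} assuming Proposition \ref{apriori}]
Since $v_0\ge m_0$, we have $\ep(v_0)=\ep_0$, so $\Ng=0$ at $t=0$. For $s_0$ large, (ii)
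improves $\Ng\le1$ to $\Ng\le\frac12$. By continuity the solution stays in $\Vg$ on $[0,T)$,
and (i) gives $T\le2m_0$.

Suppose that the decreasing function $m$ has a positive limit at $T$. Then $\ep$ is bounded
below, and by (iii) both $v/\jx^2$ and $\lambda/\jx$ are bounded above and below. Hence
\eqref{trap}, together with $\nabla v(0,t)=0$ and the bound on $\phi_t$, shows that $M$ stays
bounded. This contradicts Lemma~\ref{local}, so $m(t)\to0$.

Integrating (i) over $(t,T)$ gives $m=(T-t)(1+O(\ep(m)))$, hence $m=T-t+O(\ep v)$. With (iii),
this is the first half of \eqref{global}. At $x=0$, (iii) says that
$|\theta(t)-\theta(t_1)|\le C\ep(m(t))$ for $t\le t_1<T$. So $\theta$ has a limit $\theta_*$
at $T$, and letting $t_1\to T$ in (iii) gives the second half.
\end{proof}

\subsection{Proof of the technical results}

We now prove Proposition~\ref{apriori}. In this subsection $s_0$ is large, all times belong to
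$[0,t_1]$, and \eqref{trap} holds.

\subsubsection{Properties of the trap}

With $r=|x|$ we have $\ep\le v_{rr}\le3\ep$ and $v_r\ge0$, hence
$(v_r^2)_r\le6\ep(v)v_r$. As the function $\ep(\cdot)$ is nondecreasing, integration from the
origin gives
\begin{equation}\label{convex}
v\ge m+\tfrac12\ep(m)|x|^2,\qquad |\nabla v|^2\le6\ep v .
\end{equation}
Therefore $|\nabla^kv|\le Cv\lambda^{-k}$ for all $0\le k\le6$, and so
$|\nabla^k(1/v)|\le Cv^{-1}\lambda^{-k}$. We apply Leibniz' rule to \eqref{FG} and use
$\lambda^{-2}=\ep/v$ to get
\begin{equation}\label{FGbound}
|\nabla^kF|\le C\ep\lambda^{-k},\qquad |\nabla^kG|\le C\,\frac{\ep\lambda^{-k}}{v}
\qquad(0\le k\le5).
\end{equation}
The estimates of $v_t$ and $\phi_t$ in (i) now follow from \eqref{sys}. By \eqref{tiny}, we
have $m'=-1+O(\ep(m))\le-\frac12$ as long as $m\le2m_0$. Since $m(0)=m_0$, this holds on all
of $[0,t_1]$, and (i) is proved.

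In particular $t_1\le2m_0$, so $e^{\bar\nu t}=1+O(\ep_0)$ and
$\pa_t(e^{\bar\nu t}v)=-1+O(\ep_0)$. Integrating in time, we obtain
\begin{equation}\label{clock}
\tfrac12\bigl(v(x,t)+h\bigr)\le v(x,t-h)\le2\bigl(v(x,t)+h\bigr)\qquad(0\le h\le t).
\end{equation}

\subsubsection{The higher derivatives}

The next lemma is the only linear estimate we need.

\begin{lemma}[Weighted heat kernel estimate]\label{heat}
Let $\omega(r)=\ep(r)^\ell r^{-j/2}$ with $0\le\ell\le4$ and $1\le j\le5$. If
$|g|\le\omega(v)/v$ on $\R^N\times[0,t_1]$, then at each point $(x,t)$, with $v=v(x,t)$,
\[
\int_0^t\Bigl(\bigl|e^{h\Delta}g(t-h)\bigr|(x)
+\sqrt v\,\bigl|\nabla e^{h\Delta}g(t-h)\bigr|(x)\Bigr)\,dh\le C\omega(v).
\]
\end{lemma}

\begin{proof}
Let $\tilde\omega(r)=\omega(r)/r$. By \eqref{slow},
\begin{equation}\label{doubling}
(r/R)^4\le\tilde\omega(R)/\tilde\omega(r)\le(r/R)^{5/4}\qquad(r\le R).
\end{equation}
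Fix $y\in\R^N$ and $0<h\le t$, and put $\tilde v=v(x-y,t-h)$. We have $\tilde v\ge h/2$ by
\eqref{clock}, and $|\nabla\sqrt v|\le1$ by \eqref{convex}. Using \eqref{clock} once more,
\[
v+h\le2v(x,t-h)\le4\tilde v+4|y|^2\le\Lambda\tilde v,\qquad\text{where }\Lambda=4+8|y|^2/h .
\]
Hence \eqref{doubling} gives
\[
|g(x-y,t-h)|\le\tilde\omega(\tilde v)\le\Lambda^4\tilde\omega(v+h)
\le\Lambda^4\,\omega(v)\,v^{1/4}(v+h)^{-5/4}.
\]
The heat kernel $K_h$ satisfies $\int(K_h+\sqrt h\,|\nabla K_h|)\Lambda^4\,dy=C$, by scaling.
The integral in the statement is therefore at most
\[
C\omega(v)\int_0^\infty\bigl(1+\sqrt{v/h}\,\bigr)\,v^{1/4}(v+h)^{-5/4}\,dh=C\omega(v).
\qedhere
\]
\end{proof}

Differentiate \eqref{duhamel}. The terms outside the integrals disappear from $\nabla^k\phi$
for $k\ge1$ and from $\nabla^kv$ for $k\ge3$, and $e^{-\bar\nu h}\le2$. In view of
\eqref{FGbound}, Lemma~\ref{heat} applies to $\nabla^kG$ with $\omega(v)=\ep\lambda^{-k}$ for
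$1\le k\le5$, and to $\nabla^kF$ with $\omega(v)=\ep v\lambda^{-k}$ for $3\le k\le5$. It gives
\begin{equation}\label{gain1}
|\nabla^k\phi|\le C\ep\lambda^{-k}\quad(1\le k\le5),\qquad
|\nabla^kv|\le C\ep v\lambda^{-k}\quad(3\le k\le5).
\end{equation}
Since $\sqrt v=\ep^{1/2}\lambda$, the gradient term of the lemma with $k=5$ gives
\begin{equation}\label{gaintop}
|\nabla^6\phi|\le C\ep^{1/2}\lambda^{-6},\qquad |\nabla^6v|\le C\ep^{1/2}v\lambda^{-6}.
\end{equation}
This proves (ii), except for the inequality on $\nabla^2v$.

Each term of $F$ contains a factor $\nabla\phi$. So \eqref{gain1} improves the bound on $F$ by
a factor $\ep$, and we may apply Lemma~\ref{heat} again with $\omega(v)=\ep^2v\lambda^{-k}$:
\begin{equation}\label{gain2}
|\nabla^kF|\le C\ep^2\lambda^{-k}\quad(0\le k\le4),\qquad
|\nabla^kv|\le C\ep^2v\lambda^{-k}\quad(k=3,4).
\end{equation}
Differentiating the equation for $v$ twice, we conclude that
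\begin{equation}\label{hesst}
|\pa_t\nabla^2v|\le C\bigl(\ep^3/v+\ep\bigr).
\end{equation}

\subsubsection{The dynamics at the origin}\label{origin}

By radial symmetry we can write, as $x\to0$,
\[
v=m(t)+a(t)|x|^2+O_t(|x|^4),\qquad \phi=\psi(t)+B(t)|x|^2+O_t(|x|^4).
\]
Put $q=mB$ and $s=-\log m=\sigma(m)$. In this step $\ep=\ep(m)=\frac{b}{p-1}s^{-1/2}$.

\begin{lemma}\label{ode}
We have $a=\ep+O(\ep^2)$ and $\theta(t)=\theta(t_1)+O(\ep)$.
\end{lemma}

\begin{proof}
By \eqref{trap} and \eqref{gain1}, $\frac12\ep\le a\le\frac32\ep$ and $q=O(\ep^2)$. The
coefficients of $|x|^2$ in \eqref{sys}, and the value at $x=0$ of its second equation, give
\begin{align*}
a'&=-8\delta aB+4(p-1)mB^2-\bar\nu a+\tfrac1{2N}\Delta^2v(0,t),\\
B'&=4\gamma\frac{a^2}{m^2}-\frac{8(p+1)}{p-1}\,\frac{aB}{m}+4\delta B^2
+\tfrac1{2N}\Delta^2\phi(0,t),\\
\psi'&=2NB-\delta\nu .
\end{align*}
Here $m\Delta^2v(0,t)=O(\ep^4)$ by \eqref{gain2}, $m^2\Delta^2\phi(0,t)=O(\ep^3)$ by
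\eqref{gain1}, and $m=O(\ep^3)$ by \eqref{tiny}. By (i) we may take $s$ as the time variable,
and $\frac{d}{ds}=(1+O(\ep))\,m\frac d{dt}$. We obtain
\[
\frac{da}{ds}=-8\delta aq+O(\ep^4),\qquad
\frac{dq}{ds}=-q+4\gamma a^2+O(\ep^3),\qquad
\frac{d\psi}{ds}=2Nq+O(\ep^3).
\]
The first two equations and \eqref{ident} imply
\[
\frac d{ds}\,\frac{1+16\delta q}{a^2}=64\delta\gamma+O(\ep)=\frac d{ds}\,\ep^{-2}+O(s^{-1/2}).
\]
At $s=s_0$ we have $a=\ep$ and $q=0$. Since $q/a^2$ is bounded, integration gives
$a^{-2}=\ep^{-2}+O(\sqrt s)$, that is, $a=\ep+O(\ep^2)$. The last two equations and
\eqref{ident} then give
\[
\frac d{ds}(\psi+2Nq)=8N\gamma a^2+O(\ep^3)=\frac\mu s+O(s^{-3/2}).
\]
As $\theta=\psi-\mu\log s$ and $q=O(1/s)$, integration from $s$ to $-\log m(t_1)$ proves the
second claim.
\end{proof}

\subsubsection{From the origin to the whole space}

Fix $(x,t)$, and let $v$, $\ep$, $\lambda$ denote the values at this point. Put
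$\rho=\min(v,m_0)$. Since $m(t)\le\rho\le m(0)$, there is $t_x\in[0,t]$ with $m(t_x)=\rho$.
Note that
\[
\sigma(m(t_x))=\sigma(v),\qquad \ep(m(t_x))=\ep,\qquad t-t_x\le2\rho,\qquad
\rho\le\min(v,C\ep^3),
\]
by (i) and \eqref{tiny}. We join $(x,t)$ to $(0,t_x)$ by two segments.

\medskip\noindent
\emph{From $(x,t)$ to $(x,t_x)$.} By \eqref{clock}, the function $v(x,\cdot)$ stays in
$[v/2,6v]$ on this segment. By \eqref{slow}, $\ep(v(x,\cdot))$ stays comparable to $\ep$. We
integrate \eqref{hesst} and the bounds in (i) over a time at most $2\rho$, and find
\begin{equation}\label{seg1}
\begin{gathered}
\nabla^2v(x,t)=\nabla^2v(x,t_x)+O(\ep^3),\qquad \phi(x,t)=\phi(x,t_x)+O(\ep),\\
v(x,t)-m(t)=v(x,t_x)-m(t_x)+O(\ep v).
\end{gathered}
\end{equation}

\noindent
\emph{From $(x,t_x)$ to $(0,t_x)$.} Since $v(x,t_x)\le6v$, \eqref{convex} gives
$|x|^2\le12\lambda^2$. We claim that, for all $\xi$ on the segment $[0,x]$,
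\begin{equation}\label{seg2}
\nabla^2v(\xi,t_x)=2a(t_x)I+O(\ep^3),\qquad \phi(\xi,t_x)=\phi(0,t_x)+O(\ep).
\end{equation}
If $v>m_0$, then $t_x=0$, and this is clear from \eqref{data}. If $v\le m_0$, then
$m(t_x)=v$, so $v(\xi,t_x)\in[v,6v]$. On the segment we then have
$|\nabla^3v|\le C\ep^3/\lambda$ by \eqref{gain2} and $|\nabla\phi|\le C\ep/\lambda$ by
\eqref{gain1}. This proves \eqref{seg2}.

\medskip
By Lemma~\ref{ode}, $a(t_x)=\ep+O(\ep^2)$ and
$\phi(0,t_x)=\theta(t_1)+\mu\log\sigma(v)+O(\ep)$. With \eqref{seg1} and \eqref{seg2}, this
yields
\[
\nabla^2v(x,t)=2\ep I+O(\ep^2),\qquad \phi(x,t)=\theta(t_1)+\mu\log\sigma(v)+O(\ep).
\]
The first estimate completes the proof of (ii). Finally, Taylor's formula and \eqref{seg2}
give $v(x,t_x)-m(t_x)=\ep|x|^2+O(\ep^2|x|^2)$, and $\ep^2|x|^2\le12\ep v$. Together with
\eqref{seg1}, this completes the proof of (iii), and of Proposition~\ref{apriori}. \qed

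\section{Single point blow-up and final profile}\label{conclusion}

We prove Theorem~\ref{thm1}. Fix $s_0$ so large that Proposition~\ref{main} applies and the
factor $1+O(\ep)$ in \eqref{global} lies in $[\frac12,2]$. Constants may now depend on $s_0$.
By Lemma~\ref{change} and the invariance of \eqref{GL} under constant phase shifts,
\[
u=\bigl((p-1)v\bigr)^{-\frac{1+i\delta}{p-1}}e^{i(\phi-\theta_*)}
\]
solves \eqref{GL} on $[0,T)$. We have
$\|u(t)\|_{L^\infty}=|u(0,t)|=((p-1)m(t))^{-1/(p-1)}\to\infty$. So $u$ blows up at time
$T\le2m_0<1$, and the origin is a blow-up point.

\medskip\noindent
\emph{Proof of (i).} Let $\tau=T-t$ and $s=-\log\tau$. Since $v\ge\tau/2$, the left side of
\eqref{profile} is bounded. We may therefore assume that $\tau\le m_0$ and that $s$ is large.
Then $\sigma(\tau)=s$, and with $\bar v=\tau+\ep(\tau)|x|^2$ the two terms in \eqref{profile}
are
\begin{equation}\label{two}
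\bigl((p-1)v/\tau\bigr)^{-\frac{1+i\delta}{p-1}}e^{i(\phi-\theta_*-\mu\log s)}
\qquad\text{and}\qquad
\bigl((p-1)\bar v/\tau\bigr)^{-\frac{1+i\delta}{p-1}} .
\end{equation}

Where $v\le\tau s^{p-1}$, we have $|\sigma(v)-s|\le|\log(v/\tau)|\le C\log s$. So
\eqref{global} gives $v=\bar v(1+O(s^{-1/2}))$ and $\phi-\theta_*-\mu\log s=O(s^{-1/2})$. As
$\bar v\ge\tau$, the two terms in \eqref{two} differ by $O(s^{-1/2})$.

Where $v>\tau s^{p-1}$, \eqref{global} and \eqref{slow} give $v\le2(v/\tau)^{1/2}\bar v$,
hence $\bar v/\tau\ge\frac12(v/\tau)^{1/2}\ge\frac12s^{(p-1)/2}$. So each term in \eqref{two}
is $O(s^{-1/2})$. This proves \eqref{profile}.

\medskip\noindent
\emph{Proof of (ii).} By \eqref{global}, $v/\ep(v)\ge|x|^2/2$ and $v\le2(T+\ep_0|x|^2)$. Since
$r/\ep(r)\to0$ as $r\to0$, the function $v$ is bounded above and below on $K\times[0,T)$ for
every compact set $K\subset\R^N\setminus\{0\}$. In particular, no point $x\ne0$ is a blow-up
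point.

On $K\times[0,T)$, the functions $v_t$, $\phi_t$ and the space derivatives of $v$, $\phi$ up
to order six are bounded, by Proposition~\ref{apriori}(i) and \eqref{trap}. So $v$ and $\phi$
converge in $C^2_{\rm loc}(\R^N\setminus\{0\})$, as $t\to T$, to some $v^*>0$ and $\phi^*$.
Hence $u$ converges to
\[
u^*=\bigl((p-1)v^*\bigr)^{-\frac{1+i\delta}{p-1}}e^{i(\phi^*-\theta_*)}\in
C^2(\R^N\setminus\{0\}).
\]
Passing to the limit in \eqref{global}, we get
\[
v^*=\ep(v^*)|x|^2\bigl(1+O(\ep(v^*))\bigr),\qquad
\phi^*-\theta_*=\mu\log\sigma(v^*)+O(\ep(v^*)).
\]
As $x\to0$, the first relation shows that $v^*\to0$, and its logarithm reads
$\sigma(v^*)=2|\log|x||+O(\log\sigma(v^*))$. Thus $\sigma(v^*)\sim2|\log|x||$, and
\[
(p-1)v^*\sim\frac{b|x|^2}{\sqrt{2|\log|x||}},\qquad
\phi^*-\theta_*=\mu\log\bigl|2\log|x|\bigr|+o(1).
\]
This is \eqref{final}, and Theorem~\ref{thm1} is proved. \qed

\appendix
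\section{The value of $\mu$ in higher dimensions}\label{app}

This appendix justifies Remark~\ref{remN}. It is not needed for Theorem~\ref{thm1}.

\begin{prop}
Let $\beta=0$ and $\delta^2=p$, and let $b$, $\varphi_0$ be as in \eqref{const}. Suppose that
a solution of \eqref{GL} satisfies \eqref{profile} for some $\mu\in\R$, with the exponent $1/4$
in place of $1/2$ on the right. Then $\mu=N\delta/(8p)$.
\end{prop}

\begin{proof}
Let $y=x/\sqrt{T-t}$, $s=-\log(T-t)$, $\ep=\frac b{p-1}s^{-1/2}$ and
$D_K=\{|y|\le Ks^{1/4}\}$. Gradients are now taken in $y$. We write $f=\Og_n$ if
$\nabla^kf=O(s^{-n})$ on $D_K$ as $s\to\infty$, for all $K>0$ and $k\ge0$.

On $D_K$, for $s$ large, $u$ does not vanish. We can write it in the form \eqref{defu} with
$v=(T-t)V$ and
\[
W:=V-1-\ep|y|^2=O(s^{-1/4}),\qquad \phi=\mu\log s+O(s^{-1/4}).
\]
Let $\Lg=\Delta-\frac12y\cdot\nabla$, and let $F$, $G$ be given by \eqref{FG} with $V$ in
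place of $v$. Then
\[
V_s=\Lg V+V-1+F-\bar\nu e^{-s}V,\qquad \phi_s=\Lg\phi+G-\delta\nu e^{-s}.
\]
Consider a backward parabolic cylinder of radius $\sqrt{T-t}$ around a point of $D_K$, and
rescale it to unit size. By hypothesis, the rescaled $u$ is within $O(s^{-1/4})$ of a solution
of $U'=(1+i\delta)|U|^{p-1}U$ whose modulus is bounded above and below. Interior parabolic
estimates for the difference give $\nabla V,\nabla\phi=\Og_{1/4}$.

We use the following fact: \emph{if $f=\Og_0$ and $(\pa_s-\Lg+\ell)f=\Og_n$ with
$\ell\ge\frac12$, then $f=\Og_n$.} Differentiation only increases $\ell$, so it is enough to
bound $f$ itself. The function $\Phi=s^{-n}+e^{(|y|^2-4K^2\sqrt s)/8}$ satisfies
$(\pa_s-\Lg+\ell)\Phi\ge\frac14s^{-n}$ for large $s$, and $\Phi\ge1$ on $|y|=2Ks^{1/4}$. The
maximum principle gives $|f|\le C\Phi$ on $D_{2K}$, hence $|f|\le Cs^{-n}$ on $D_K$.

This fact applies, with $\ell=\frac12$, to $\nabla\phi$ and to $\nabla^3V$. We also have, by
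interpolation on balls of radius $s^{1/4}$,
\begin{equation}\label{interp}
\sup_{D_K}|\nabla^2W|\le Cs^{-3/4}+Cs^{1/4}\sup_{D_{K+1}}|\nabla^3V| .
\end{equation}
Starting from $G=\Og_{1/2}$, we get successively $\nabla\phi=\Og_{1/2}$, $F=\Og_{3/4}$,
$\nabla^3V=\Og_{3/4}$ and, by \eqref{interp}, $\nabla^2V=\Og_{1/2}$. It follows that
$\nabla G=\Og_{3/4}$. A second round gives $\nabla\phi=\Og_{3/4}$, $F=\Og_1$,
$\nabla^3V=\Og_1$ and $\nabla^2W=O(s^{-3/4})$. Moreover the bounded vector $\nabla V(0,s)$
solves $\frac d{ds}\nabla V(0,s)=\frac12\nabla V(0,s)+O(1/s)$, so it is $O(1/s)$. Hence, on
$D_1$,
\[
\nabla V=2\ep y+O\bigl(s^{-3/4}\langle y\rangle\bigr),\qquad
G=4\gamma\ep^2|y|^2+O\bigl(s^{-5/4}\langle y\rangle^4\bigr).
\]

Let $\varrho=(4\pi)^{-N/2}e^{-|y|^2/4}$, and let $\chi$ be a smooth function of $y/s^{1/4}$,
supported in $D_1$ and equal to $1$ on $D_{1/2}$. The operator $\Lg$ is symmetric with respect
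to $\varrho$, and $\int|y|^2\varrho\,dy=2N$. So the equation for $\phi$ and \eqref{ident} give
\[
\frac d{ds}\int\phi\chi\varrho\,dy=8N\gamma\ep^2+O(s^{-5/4})=\frac{N\delta}{8ps}+O(s^{-5/4}).
\]
Since $\int\phi\chi\varrho\,dy=\mu\log s+o(1)$, we conclude that $\mu=N\delta/(8p)$.
\end{proof}

\end{document}
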